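\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Rey}{\mathrm{Re}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Nonexistence of Local Self-Similar Blow-up with General Length Scales for the 3D Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the three dimensional Navier--Stokes equations that approach a steady profile in an inner core with arbitrary center and arbitrary radius. We prove that a $C^3$ profile with decaying gradient must be constant if the local $C^2$ error is $O(1/|\log(T-t)|)$. For profiles satisfying a generic pointwise condition, an error that is square integrable in logarithmic time is enough. We assume no symmetry, no Type I velocity bound and no outgoing property, and we allow a smooth force. The main case is a logarithmic correction of Leray's scaling, in which the profile is inviscid and circulation is scale invariant. We show that no nonconstant profile of this kind admits a first order correction along which the Reynolds number grows.
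\end{abstract}

\section{Introduction.}

We consider the equations
\begin{equation}\label{nse}
u_t+(u\cdot\nabla)u=-\nabla p+\Delta u+f,\qquad \nabla\cdot u=0
\end{equation}
on $\R^3\times[0,T)$, with $T<\infty$. Throughout, $u$, $p$ and $f$ are smooth for $t<T$, the energy $\|u(t)\|_{L^2}$ is bounded, and $\curl f$ is bounded.

Leray \cite{Leray} asked whether a singularity can be self-similar, with length scale $\sqrt{T-t}$. Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak \cite{NRS} and Tsai \cite{Tsai} showed that it cannot. Hou and Li \cite{HL} excluded solutions that only converge to such a profile. Their result was localized by Chae \cite{Chae}, and Pineau and Vicol \cite{PV} obtained a quantitative version under a Type I bound.

These theorems prescribe the length scale. In a numerical search \cite{Hou}, or in a construction by modulation, the scale is an unknown. The natural formulation is therefore
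\begin{equation}\label{ansatz}
u(x,t)=\frac{\ell(t)}{T-t}\,U(y,\tau),\qquad y=\frac{x-\xi(t)}{\ell(t)},\qquad \tau=\log\frac{T}{T-t},
\end{equation}
where $\ell(t)>0$ and $\xi(t)\in\R^3$ are arbitrary continuous functions. The Reynolds number of the core and the distance to a profile $\Ub$ are
\begin{equation}\label{defs}
\Rey(\tau)=\frac{\ell(t)^2}{T-t},\qquad \delta_R(\tau)=\|U(\cdot,\tau)-\Ub\|_{C^2(B_R)} .
\end{equation}

If $\Rey\to\infty$, viscosity drops out of the equation for $\Ub$, and the elliptic maximum principle behind \cite{NRS,Tsai} is lost. One may then hope to obtain a viscous singularity by perturbing an inviscid one, as was done for compressible fluids \cite{MRRS}. For $\ell=(T-t)^\gamma$ with $\gamma<1/2$, Constantin, Ignatova and Vicol \cite{CIV1} excluded profiles that are axisymmetric or have an outgoing property. Kelvin's theorem singles out the borderline exponent $\gamma=1/2$ \cite{GLP,CIV1}. A profile with this exponent might still drive a viscous singularity, through a slow correction such as
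\begin{equation}\label{log}
\ell(t)\sim\sqrt{T-t}\;|\log(T-t)|^{a},\qquad a>0 .
\end{equation}
Under axial symmetry, smooth borderline profiles were recently excluded in \cite{Crit}, and regularity under bounds at such scales was proved in \cite{CIV2}. The latter proof rests on the maximum principle for the swirl. Its authors point out that the scales \eqref{log} remain open without symmetry.

Our theorem treats all length scales, without symmetry. It shows that $\Ub$ is constant in each of the following situations.
\begin{enumerate}
\item The scale is any power of $T-t$. No rate of convergence is needed.
\item The scale is arbitrary and $\delta_R=O(1/\tau)$.
\item $\Rey$ is increasing and differentiable, and $\delta_R=O(\frac{d}{d\tau}\log\Rey)$.
\item The scale is arbitrary, $\delta_R\in L^2(d\tau)$, and $\nabla\Ub$ avoids a set of trace-free matrices of codimension five.
\end{enumerate}
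Smooth forces are now known to produce singularities \cite{OAI,LR}. By our result, they cannot produce singularities of these kinds.

The heart of the proof is the borderline case. There the Bernoulli function $H$ of the profile is constant along the trajectories of the rescaled flow. Averaging the equation in time produces a first order correction $H_1$ of $H$. If the Reynolds number grows, then $H_1$ is a strict Lyapunov function on the set where $H$ is maximal. This traps an open set of vortical backward trajectories near stagnation points. We show that these points must be so degenerate that the flow near them reduces to an invariant surface. On that surface the vorticity is essentially a scalar, and an inequality of Kato type \cite{Kato} forbids the growth of its flux.

We do not decide whether borderline Euler profiles exist. For this reason we need a rate of convergence when $\Rey$ grows subexponentially in $\tau$. For the scale \eqref{log}, the terms neglected in the profile equation have size $\tau^{-1}+\tau^{-2a}$. We exclude convergence at this rate for all profiles when $a\geqslant1/2$, and for generic profiles when $a>1/4$. Slower convergence is not excluded, nor are rotating or time-periodic profiles.

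Section 2 contains the theorem and its proof. Two lemmas on stagnation points are proved in the appendices.

\section{The main result and its proof.}

\begin{thm}\label{main}
Let $U$ be defined by \eqref{ansatz}. Let $\Ub\in C^3(\R^3)$ satisfy $\nabla\Ub(y)\to0$ as $|y|\to\infty$, and assume that $\delta_R(\tau)\to0$ for every $R$. Then $\Ub$ is constant, provided that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $\Rey(\tau)$ does not tend to infinity.
\item[(b)] For every $R$,
\[
\liminf_{\tau\to\infty}\ \frac{\int_0^\tau\delta_R\,d\tau'}{\log\tau+|\log\Rey(\tau)|}<\infty .
\]
\item[(c)] $\int_0^\infty\delta_R^2\,d\tau<\infty$ for every $R$, and there is no point at which $\nabla\Ub$ is symmetric with eigenvalues $1,-\frac12,-\frac12$.
\end{enumerate}
If in addition $f=0$, $u\in C([0,T);H^3)$ and $\curl U\to\curl\Ub$ uniformly on $\R^3$, then $u$ extends smoothly past $T$.
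\end{thm}

Situations 1--3 of the introduction fall under (a) or (b), and situation 4 is (c).

We use two standard results on invariant manifolds.

\medskip\noindent
{\bf (A)} \cite[Theorem III.7]{Shub}. Let $z$ be a fixed point of a $C^1$ diffeomorphism of $\R^3$ whose derivative at $z$ has an eigenvalue of modulus greater than one. The points whose forward orbits stay in a sufficiently small ball about $z$ lie on a $C^1$ disc of dimension at most two.

\medskip\noindent
{\bf (B)} \cite[Theorem 4.1]{HPS}. Let $S$ be a closed surface in a three-manifold, consisting of zeros of a $C^1$ vector field $X_0$. Suppose that $DX_0$ has a positive eigenvalue at each point of $S$. Then every field $X$ sufficiently $C^1$-close to $X_0$ has an invariant closed $C^1$ surface $W$, and $W\to S$ in $C^1$ as $X\to X_0$. Moreover, $W$ contains every trajectory of $X$ that stays in a fixed small neighborhood of $S$ for all positive and negative times.

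\medskip\noindent
{\bf Proof of Theorem \ref{main}.}
Suppose that $\Ub$ is not constant. Then $\Ob=\curl\Ub$ is not identically zero, since otherwise $\nabla\Ub$ would be harmonic and would vanish at infinity. In the next five subsections we show that (a), (b) and (c) all fail.

\subsection{Dynamic rescaling and the equation for the profile.}

When $\ell$ and $\xi$ are smooth, set
\[
b=-\frac{\ell_\tau}{\ell},\quad c=-\frac{\xi_\tau}{\ell},\quad \nu=\frac1{\Rey},\quad
\kappa=1-2b=\frac{d}{d\tau}\log\Rey,
\]
and $V=U+by+c$. The vorticity $\Omega=\curl U$ satisfies
\begin{equation}\label{vort}
\Omega_\tau+\Omega+(V\cdot\nabla)\Omega-(\Omega\cdot\nabla)U=\nu\Delta\Omega+g,
\end{equation}
where $g=(T-t)^2\curl f=O(e^{-2\tau})$. An equivalent form is
\begin{equation}\label{vort2}
\Omega_\tau+\kappa\Omega=\curl(V\times\Omega)+\nu\Delta\Omega+g .
\end{equation}
For a large fixed $R$ we write $\varepsilon(\tau)=\delta_R(\tau)+e^{-\tau}$. Constants may depend on $R$, and time integrals start from a large fixed time.

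\begin{lemma}\label{mod}
We can modify $\ell$ and $\xi$, preserving the hypotheses of the theorem, so that they are smooth for large $\tau$ and the following holds. We have $\nu\to0$, and there are constants $\gamma\in[\frac25,\frac12]$ and $\bar c\in\R^3$ such that
\begin{equation}\label{par}
|b-\gamma|+|c-\bar c|\leqslant C\varepsilon,\qquad
\int^\tau\nu^j\leqslant C+C\int^\tau\varepsilon^j\quad(j=1,2).
\end{equation}
With $\Vb=\Ub+\gamma y+\bar c$, there is a function $H\in C^3(\R^3)$ such that
\begin{equation}\label{bern}
\nabla H=\Vb\times\Ob-(1-2\gamma)\Vb .
\end{equation}
\end{lemma}

\begin{proof}
The five fields
\[
E_0=(y\cdot\nabla)\Ob,\qquad E_i=\partial_i\Ob\quad(i=1,2,3),\qquad E_4=-\Delta\Ob
\]
are linearly independent. Indeed, $\Ob$ vanishes at infinity, so a relation involving $E_4$ forces $\Ob=0$ by the maximum principle. Any other nontrivial relation makes $\Ob$ constant on a family of parallel lines, or on the rays from a point, and again $\Ob=0$. Choose smooth compactly supported fields $\varphi_k$ with $\int E_j\cdot\varphi_k=\delta_{jk}$.

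We now use the usual modulation argument. Replacing $(\ell,\xi)$ by $(e^\lambda\ell,\xi+\ell z)$ replaces $U(y)$ by $e^{-\lambda}U(e^\lambda y+z)$. By the implicit function theorem, for large $\tau$ there is a unique small pair $(\lambda,z)$ for which the new vorticity satisfies
\begin{equation}\label{orth}
\int(\Omega-\Ob)\cdot\varphi_k\,dy=0,\qquad k=0,1,2,3 .
\end{equation}
This pair is continuous in $\tau$ and is $O(\delta_{R_0})$ for a fixed $R_0$. The new $\ell$ and $\xi$ are smooth, because \eqref{orth} is a smooth system in $(t,\ell,\xi)$ with invertible Jacobian in $(\ell,\xi)$. Since $\Ub\in C^3$, each new $\delta_R$ is bounded by a multiple of an old $\delta_{R'}$. The Reynolds number changes by a factor tending to one. Thus the hypotheses are preserved.

Let $q=(b,c,\nu)$, and define $\bar q=(\gamma,\bar c,\bar\nu)$ by
\[
\bar q_k=-\int\big(\Ob+(\Ub\cdot\nabla)\Ob-(\Ob\cdot\nabla)\Ub\big)\cdot\varphi_k\,dy .
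\]
Put $\zeta(\tau)=\int(\Omega-\Ob)\cdot\varphi_4=O(\varepsilon)$. Testing \eqref{vort} with $\varphi_k$ gives
$\delta_{k4}\zeta'+q_k-\bar q_k=O(\varepsilon(1+|q|))$. Hence
\begin{equation}\label{par0}
|b-\gamma|+|c-\bar c|+|\zeta'+\nu-\bar\nu|\leqslant C\varepsilon(1+\nu).
\end{equation}
Integration shows that $\int_\tau^{\tau+1}\nu\to\bar\nu$, so $\bar\nu\geqslant0$. It follows that $(\log\nu)'=2b-1$ has bounded $L^1$ norm on unit intervals. Therefore $\nu(\tau)$ is comparable to $\int_\tau^{\tau+1}\nu$. In particular $\nu$ is bounded, and the right side of \eqref{par0} is $O(\varepsilon)$.

Since $\nu$ is bounded, $\gamma\leqslant1/2$. Since $\|u\|_{L^2}^2\geqslant C^{-1}\ell^5(T-t)^{-2}$, we also have $\gamma\geqslant2/5$. Average \eqref{vort2} over $[\tau,\tau+1]$ and let $\tau\to\infty$. The limit says that a certain field is curl free, so that
\[
\nabla H=\Vb\times\Ob-(1-2\gamma)\Vb-\bar\nu\curl\Ob
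\]
for some $H\in C^2(\R^3)$.

We exclude $\bar\nu>0$ by the argument of \cite{NRS,Tsai}. In that case $\nu$ is also bounded below, so $\gamma=1/2$ and
\[
\bar\nu\Delta H-\Vb\cdot\nabla H=\bar\nu|\Ob|^2 .
\]
The fields $\Ob$ and $\bar\nu\Delta\Ob-(\Vb\cdot\nabla)\Ob$ are bounded. Interior estimates on balls of radius $(1+|y|)^{-1}$ give $|\nabla\Ob|\leqslant C(1+|y|)$, so $H$ grows at most quadratically. Outside a fixed ball, $H-\eta|y|^4$ is a strict subsolution for every $\eta>0$. Letting $\eta\to0$, we see that $H$ attains its maximum in the closure of that ball. By the strong maximum principle $H$ is constant and $\Ob=0$, a contradiction.

Thus $\bar\nu=0$, which gives $\nu\to0$ and \eqref{bern}. Finally, $\nu\leqslant-\zeta'+C\varepsilon$ gives the case $j=1$ of \eqref{par}. Multiply this inequality by $\nu$, integrate by parts, and use $|\nu'|\leqslant C\nu$. The result is $\int^\tau\nu^2\leqslant C+C\int^\tau\nu\varepsilon$, which gives the case $j=2$.
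\end{proof}

In particular, condition (a) fails.

\subsection{Stagnation points and reduction to $\gamma=1/2$.}

Sections 2.2--2.4 and the appendices concern only the profile. There we drop the bars and write $V,\Omega$ for $\Vb,\Ob$. Let $M=DV$, so that $\operatorname{tr}M=3\gamma$, and let $Z=\{V=0\}$.

Let $\Psi_s$ be the flow of $-V$. By a trajectory we mean a curve $s\mapsto\Psi_sy$, and we call a set \emph{trapping} if $\Psi_s$ maps it into itself for all $s\geqslant0$. Fix an open ball $B$ centered at the origin such that $V\cdot y\geqslant|y|^2/4$ outside $B$. Then $B$ is trapping, contains $Z$, and is entered by every trajectory. We take $R$ so large that $\overline B\subset B_R$. Along trajectories,
\begin{equation}\label{ode}
\frac{d\Omega}{ds}=(1+\gamma-M)\Omega,\qquad \frac{dH}{ds}=(1-2\gamma)|V|^2 .
\end{equation}
These are the self-similar Cauchy and Bernoulli laws; see \cite{CIV1}. In particular, the set $\{\Omega\ne0\}$ is invariant.

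Call $z\in Z$ a \emph{saddle} if $M(z)$ has an eigenvalue with negative real part. Call it a \emph{node} if $M(z)$ is symmetric, nonnegative and of rank at least two. The next lemma is proved in Appendix I. Part (i) is in the spirit of Hale and Raugel \cite{HR}, and the use of (A) in part (ii) is familiar from the study of gradient descent \cite{PP}.

\begin{lemma}\label{stag}
Let $z$ be a saddle or a node.
\begin{enumerate}
\item[(i)] For each $r>0$ there is $\eta>0$ such that any trajectory segment which starts in $B_\eta(z)$, and on which $|V|\leqslant\eta$, stays in $B_r(z)$.
\item[(ii)] For some $\eta>0$, the following set has measure zero:
\[
\{y\in B_\eta(z):\ \Omega(y)\neq0,\ |V(\Psi_sy)|\leqslant\eta\text{ for all }s\geqslant0\}.
\]
\item[(iii)] If $M(z)$ is symmetric, then for some $r>0$ the trajectory segments contained in $B_r(z)$ have uniformly bounded length.
\end{enumerate}
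\end{lemma}

Let $\mathcal N$ be the set of points $y$ such that $\Omega(y)\ne0$, $V(\Psi_sy)\to0$, and some limit point of $\Psi_sy$ is a saddle. Countably many of the balls in (ii) cover the saddles. Each point of $\mathcal N$ is carried into one of the corresponding null sets at some rational time. Thus $\mathcal N$ has measure zero.

Suppose that $\gamma<1/2$. By \eqref{ode}, $|V|^2$ is integrable along every trajectory, and so $V(\Psi_sy)\to0$. If $z\in Z$ and $\Omega(z)\ne0$, then $1+\gamma$ is an eigenvalue of $M(z)$. The other two eigenvalues have sum $2\gamma-1<0$, so $z$ is a saddle. At a zero that is not a saddle, $M$ is therefore symmetric, with $0\leqslant M\leqslant3\gamma$. Choose $y\notin\mathcal N$ with $\Omega(y)\ne0$. Along its trajectory,
\[
\frac{d}{ds}\log|\Omega|\geqslant1-2\gamma-o(1),
\]
which is impossible because $\Omega$ is bounded. Hence $\gamma=1/2$.

\subsection{The borderline profile has no first order correction.}

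We now have
\begin{equation}\label{crit}
\nabla H=V\times\Omega,\qquad \nabla\cdot V=\tfrac32,\qquad \Delta H=|\Omega|^2-V\cdot\curl\Omega .
\end{equation}
The flow preserves $H$. Since $\curl(V\times\Omega)=0$, it also preserves the flux of $\Omega$ through surfaces. Every trajectory enters $B$, so $H$ attains its global maximum $h_*$ in $\overline B$. Set
\[
L=\{y\in\overline B:H(y)=h_*\},\qquad Z_*=Z\cap L .
\]
On $L$ we have $\nabla H=0$ and $\Delta H\leqslant0$. The following facts are proved in Appendix II.

\begin{lemma}\label{top}
(i) The set $\{\nabla H\ne0\}$ is dense in $\{\Omega\ne0\}$. In particular, $H$ is not constant.
(ii) On $Z_*$ we have $\Omega=0$ and $\nabla\Omega=0$.
\end{lemma}

The main step of the proof is the following.

\begin{prop}\label{nocorr}
There are no continuous fields $V_1,\Omega_1$ on $B_R$, function $H_1\in C^1(B_R)$ and constants $m>0$, $\nu_1\geqslant0$ such that
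\begin{equation}\label{corr}
\nabla H_1=V\times\Omega_1+V_1\times\Omega-mV-\nu_1\curl\Omega .
\end{equation}
\end{prop}

\begin{proof}
Suppose that \eqref{corr} holds.

\medskip\noindent
\emph{Step 1: the set $H_1(Z_*)$ has measure zero.}
By Lemma \ref{top}(ii), the fields $V$, $\Omega$ and $\curl\Omega$ vanish on $Z_*$. They are $C^1$, while $V_1$ and $\Omega_1$ are continuous. Hence there are matrices $N_z$ such that
\[
\nabla H_1(z+w)=N_zw+o(|w|),\qquad\text{uniformly for }z\in Z_* .
\]
If $z+w$ also lies in $Z_*$, then $N_zw=o(|w|)$. Integrating along the segment gives $H_1(z+w)-H_1(z)=o(|w|^2)$. Since $M\neq0$, the compact set $Z_*$ is locally contained in $C^1$ surfaces. It can therefore be covered by $O(r^{-2})$ balls of radius $r$. On its intersection with each ball, $H_1$ oscillates by $o(r^2)$. This proves the claim.

\medskip\noindent
\emph{Step 2: a trapping region.}
By \eqref{crit} and \eqref{corr},
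\[
V\cdot\nabla H_1=-V_1\cdot\nabla H-m|V|^2+\nu_1(\Delta H-|\Omega|^2).
\]
Consequently,
\begin{equation}\label{lyap}
-V\cdot\nabla H_1\geqslant m|V|^2\quad\text{on }L .
\end{equation}
For $h<h_*$, let $A_h$ be the closure of $\{y\in B:\Omega\ne0,\ H>h\}$. It is compact and trapping, and it is nonempty because $H$ is not constant. Thus $A=\bigcap_hA_h$ is a nonempty compact trapping subset of $L$. Let
\[
\mu=\max_AH_1,\qquad K=A\cap\{H_1=\mu\}.
\]
By \eqref{lyap}, $K\subset Z_*$.

Let $O\subset B$ be any open neighborhood of $K$. By Step 1 we can choose $\alpha<\beta<\mu$ such that $[\alpha,\beta]$ misses the compact set $H_1(Z_*)$ and $A\cap\{H_1\geqslant\alpha\}\subset O$. By compactness and \eqref{lyap}, for $h$ close to $h_*$ and some $c_0>0$,
\[
A_h\cap\{H_1\geqslant\alpha\}\subset O,\qquad
-V\cdot\nabla H_1\geqslant c_0\ \text{ on }A_h\cap\{\alpha\leqslant H_1\leqslant\beta\}.
\]
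It follows that the open set
\[
G=\{y\in B:\ \Omega\ne0,\ H>h,\ H_1>\alpha\}
\]
is trapping, and that
\begin{equation}\label{trap}
K\subset\overline G\subset O,\qquad H_1\geqslant\beta\ \text{ on }\Psi_sG\ \text{ for large }s .
\end{equation}

The matrix $M(z)$ is symmetric for $z\in K$. If it had rank at least two, $z$ would be a saddle or a node. Take $\eta$ from Lemma \ref{stag}(ii), and choose $O\subset\{|V|<\eta\}$. Then the nonempty open set $G\cap B_\eta(z)$ would have measure zero. Therefore $M$ has rank one at every point of $K$.

\medskip\noindent
\emph{Step 3: an invariant surface.}
Near $K$, let $\pm n(y)$ be the unit eigenvectors for the largest eigenvalue of $M+M^T$. This line field is $C^2$. On $K$ we have $M=\frac32n\otimes n$ and $\nabla(V\cdot n)=\frac32n$. Thus, near $K$, the equation $V\cdot n=0$ defines a $C^2$ surface, whose normal on $K$ is $n$. Take a compact piece $S$ of it, with smooth boundary and with $K$ in its interior. Use the coordinates $p+\rho\,n(p)$, $p\in S$, on a thin tube about $S$, and put $X_0=\frac32\rho\,\partial_\rho$.

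The field $V-X_0$ vanishes on $K$ together with its derivative. Let $O$ be the $r$-neighborhood of $K$. Let $\psi$ be a cutoff equal to one on $O$, supported in the $2r$-neighborhood, with $|\nabla\psi|\leqslant C/r$. Then
\[
X=X_0+\psi(V-X_0)\to X_0\quad\text{in }C^1\text{ as }r\to0 .
\]
Since $X=X_0$ over a neighborhood of $\partial S$, we may apply (B) on the double of the tube. We obtain a $C^1$ surface $W$ of finite area, closed in $O$ and tangent to $V$, which contains every complete trajectory lying in $O$. Its normal is uniformly close to $\pm n$ when $r$ is small.

Fix a small absolute constant $\eta>0$, to be determined in Step 4. Take $r$ small depending on $\eta$, and let $G$ be the set from Step 2 for this $O$. Put $\Pi=I-n\otimes n$. Along trajectories in $O$, as $r\to0$,
\[
\frac{d\Pi}{ds}=o(1),\qquad \frac{d\Omega}{ds}=\tfrac32\Pi\Omega+o(1)|\Omega| .
\]
Hence $Q=|\Pi\Omega|^2-\eta^2|\Omega|^2$ satisfies
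\[
\frac{dQ}{ds}=3(1-\eta^2)|\Pi\Omega|^2+o(1)|\Omega|^2\geqslant2Q .
\]
Trajectories from $G$ stay in $O$, and $Q$ is bounded. Therefore
\begin{equation}\label{cone}
|\Pi\Omega|\leqslant\eta|\Omega|\quad\text{on }G .
\end{equation}

Let $D=W\cap G$. By \eqref{cone}, $\Omega$ is transverse to $D$. We orient $D$ by the unit normal $e$ with $\Omega\cdot e>0$. The flow maps $D$ injectively into itself and preserves the finite measure $\Omega\cdot e\,d\sigma$. So $\Psi_sD$ has full measure in $D$, and \eqref{trap} gives
\begin{equation}\label{gap}
H_1\geqslant\beta\quad\text{on }D .
\end{equation}

The set $D$ is not empty. Indeed, by Lemma \ref{top}(i) and Sard's theorem, $G$ contains a point at which $H$ takes a regular value $h''>h$. The limit set of its trajectory is invariant and lies in $\overline G$, and hence in $W$. On this limit set $H=h''$, so $\Omega\ne0$, and also $H_1\geqslant\beta$. Thus it lies in $D$.

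Fix $h'\in(h,h'')$. Let $F$ be a smooth nondecreasing function which vanishes on $(-\infty,h']$ and is positive elsewhere.

\medskip\noindent
\emph{Step 4: the sign of the viscous term.}
Write $\varrho=|\Omega|$. We claim that
\begin{equation}\label{kato}
(\nabla\varrho\times e)\cdot\curl\Omega\geqslant-C\varrho
\end{equation}
at every $y\in D$ with $H(y)\geqslant h'$ and $\varrho(y)$ sufficiently small.

Freeze $e=e(y)$, and write $\Omega=\varpi e+\Omega'$ with $\Omega'\perp e$. By \eqref{gap}, there is $r_0>0$, independent of $y$, such that each point of $B_{r_0}(y)$ either lies in $G$ or is a zero of $\Omega$. Decreasing $r_0$, we get from \eqref{cone} that
\[
|\Omega'|\leqslant3\eta|\varpi|\quad\text{on }B_{r_0}(y).
\]
As in Glaeser's inequality \cite{Gl}, we apply Taylor's formula to both sides, with an increment of length $\varrho(y)^{1/2}$ in an arbitrary direction. Since $\Omega\in C^2$, this gives
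\[
|\nabla\Omega'|\leqslant c_1\mathcal E\quad\text{at }y,\qquad\text{where }\ \mathcal E=\eta|\nabla\varpi|+C\varrho^{1/2}.
\]
Here and below the $c_j$ are absolute constants. Using also $\nabla\cdot\Omega=0$, we obtain
\[
|e\cdot\nabla\varpi|+|\nabla\varrho-\nabla\varpi|+|\curl\Omega-\nabla\varpi\times e|\leqslant c_2\mathcal E .
\]
The left side of \eqref{kato} is thus at least $|\nabla\varpi|^2-c_3\mathcal E(|\nabla\varpi|+\mathcal E)$. For small $\eta$, Young's inequality proves the claim.

\medskip\noindent
\emph{Step 5: the flux cannot grow.}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\lambda>0$ set
\[
\chi_\lambda=\chi(\varrho/\lambda),\qquad J_\lambda=F(H)\,\nabla\chi_\lambda\times e .
\]
By \eqref{trap} and \eqref{gap}, the set $D\cap\{H\geqslant h',\ \varrho\geqslant\lambda\}$ is compact. So Stokes' theorem on $D$ has no boundary terms for the fields used below. The field $J_\lambda$ is $O(1/\lambda)$, and it is supported in
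\[
D_\lambda=D\cap\{\lambda\leqslant\varrho\leqslant2\lambda\}.
\]
The area of $D_\lambda$ tends to zero with $\lambda$, because $D$ has finite area and $\varrho>0$ on $D$.

Apply Stokes' theorem to $\chi_\lambda F(H)V$. Since $V\cdot e=0$, we have $(\nabla H\times V)\cdot e=|V|^2\,\Omega\cdot e$. Therefore
\begin{equation}\label{pos}
\int_DJ_\lambda\cdot V\,d\sigma=\int_D\chi_\lambda\big(F(H)+F'(H)|V|^2\big)\,\Omega\cdot e\,d\sigma\ \longrightarrow\ \Phi>0 .
\end{equation}
Next apply Stokes' theorem to $H_1F(H)\nabla\chi_\lambda$. Since $\nabla H=O(\lambda)$ on $D_\lambda$,
\begin{equation}\label{zero}
\int_DJ_\lambda\cdot\nabla H_1\,d\sigma=-\int_DH_1F'(H)\,(\nabla H\times\nabla\chi_\lambda)\cdot e\,d\sigma\ \longrightarrow\ 0 .
\end{equation}

It remains to pair $J_\lambda$ with the other terms of \eqref{corr}. We have $J_\lambda\times V=F(H)(V\cdot\nabla\chi_\lambda)\,e$. This is $O(1)$, because $|V\cdot\nabla\varrho|\leqslant C\varrho$ by \eqref{ode}. Also $|J_\lambda||\Omega|=O(1)$, and \eqref{kato} gives $J_\lambda\cdot\curl\Omega\geqslant-C$. Hence
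\[
\int_DJ_\lambda\cdot\nabla H_1\,d\sigma\leqslant-m\int_DJ_\lambda\cdot V\,d\sigma+C\operatorname{area}(D_\lambda).
\]
By \eqref{pos} and \eqref{zero}, the limit is $0\leqslant-m\Phi$, a contradiction.
\end{proof}

\subsection{A circulation with no linear production term.}

For generic profiles we can find a generalized closed streamline to which the vorticity is everywhere parallel. It is an asymptotic cycle in the sense of Schwartzman \cite{Sch}.

\begin{prop}\label{cycle}
Suppose that $M$ has rank at least two on $Z_*$. Then there is a bounded linear functional $J$ on $C(\overline B;\R^3)$ such that
\begin{equation}\label{J}
J(\nabla\phi)=J(V\times X)=J(X\times\Omega)=0,\quad J(V)>0,\quad J(\curl\Omega)\geqslant0
\end{equation}
for all $\phi\in C^1$ and all continuous fields $X$.
\end{prop}

\begin{proof}
Each point of $Z_*$ is a saddle or a node, with $M$ symmetric. By Lemma \ref{stag}(i), (iii) and compactness, there are $\eta>0$ and $h_0<h_*$ with the following property. Every trajectory segment in $\overline B\cap\{H\geqslant h_0,\ |V|\leqslant\eta\}$ has length at most $C$.

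We deduce that every trajectory segment in $\overline B\cap\{H\geqslant h_0\}$ satisfies
\begin{equation}\label{length}
\int|V|\,ds\leqslant C+C\int|V|^2\,ds .
\end{equation}
This is clear for the times at which $|V|\geqslant\eta/2$. Any other time lies in a maximal interval on which $|V|\leqslant\eta$, and this interval contributes at most $C$ to the left side. Unless the interval is the whole segment, $|V|$ passes between $\eta/2$ and $\eta$ on it. Since $|dV/ds|\leqslant C|V|$, it then contributes at least a fixed positive amount to $\int|V|^2ds$. This proves \eqref{length}.

Choose regular values $h_k\uparrow h_*$. On $\overline B\cap\{H=h_k\}$ the speed $|V|$ is bounded below, so this set contains a trajectory segment of length $k$. Define $J_k(X)=k^{-1}\int X\cdot V\,ds$ along that segment. These functionals have norm at most one. Let $J$ be a weak limit of a subsequence. Then $J(\nabla\phi)=J(V\times X)=0$, and \eqref{length} gives $J(V)>0$.

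By \eqref{crit},
\[
\frac{V}{|V|}\times\Omega=\frac{\nabla H}{|V|},\qquad
\frac{V}{|V|}\cdot\curl\Omega=\frac{|\Omega|^2-\Delta H}{|V|}.
\]
On $\overline B\cap\{H=h_k\}$, the first quantity is $o(1)$ and the second is at least $-o(1)$, uniformly as $k\to\infty$. Near $Z_*$ this follows from the left sides and Lemma \ref{top}(ii). Away from $Z_*$ it follows from the right sides. The two remaining assertions follow.
\end{proof}

\subsection{Growth of the Reynolds number and end of the proof.}

We restore the bars. Put $v=V-\Vb$ and $w=\Omega-\Ob=\curl v$. Since $\gamma=1/2$, Lemma \ref{mod} gives
\[
\|v\|_{C^2(B_R)}+|\kappa|\leqslant C\varepsilon .
\]

\noindent\emph{Condition (b) fails.}
Let $I(\tau)=\int^\tau\varepsilon$. Then $\log\Rey\leqslant C+CI$, so $I\to\infty$. We claim that
\begin{equation}\label{growth}
\log\Rey(\tau)=o(I(\tau)).
\end{equation}
Otherwise, by \eqref{par} and the Arzel\`a--Ascoli theorem, there are times $\tau_k\to\infty$ with
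\[
\frac{1}{I(\tau_k)}\int^{\tau_k}(\kappa,\nu,v)\,d\tau\ \longrightarrow\ (m,\nu_1,V_1),\qquad m>0,\quad\nu_1\geqslant0,
\]
where the last component converges in $C^1(B_R)$. By \eqref{vort2} and \eqref{bern},
\begin{align*}
\kappa\Ob-\curl(\Vb\times w+v\times\Ob)-\nu\Delta\Ob
=-w_\tau-\kappa w+\curl(v\times w)+\nu\Delta w+g .
\end{align*}
Integrate up to $\tau_k$ and divide by $I(\tau_k)$. The right side tends to zero in distributions, since $\int^\tau(\varepsilon^2+\nu\varepsilon)=o(I)$. Thus the continuous field
\[
\Vb\times\curl V_1+V_1\times\Ob-m\Vb-\nu_1\curl\Ob
\]
is curl free on $B_R$, and so is the gradient of a $C^1$ function. This contradicts Proposition \ref{nocorr} and proves \eqref{growth}.

For any $\eta>0$, \eqref{growth} gives $\nu(\tau')\geqslant c_\eta e^{-\eta I(\tau)}$ for all $\tau'\leqslant\tau$. Combined with \eqref{par}, this yields $\tau\leqslant C_\eta I(\tau)e^{\eta I(\tau)}$ for large $\tau$. Hence $\log\tau=o(I)$ as well. Since $I=\int_0^\tau\delta_R+O(1)$, condition (b) fails.

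\medskip\noindent\emph{Condition (c) fails.}
Assume (c). On $Z_*$ the matrix $M=D\Ub+\frac12I$ is symmetric with trace $3/2$, so the pointwise hypothesis says that its rank is at least two. Take $J$ from Proposition \ref{cycle}, and set $\Gamma(\tau)=J(U(\cdot,\tau))$. Then $\Gamma\to J(\Ub)=J(\Vb)>0$.

The field $\tilde g(y)=\int_0^1g(\theta y)\times\theta y\,d\theta$ has curl $g$ and is $O(e^{-2\tau})$ on $B_R$. By \eqref{vort2}, up to a gradient,
\[
U_\tau+\kappa U=\Vb\times\Omega+v\times\Ob+v\times w-\nu\curl\Ob-\nu\curl w+\tilde g .
\]
Applying $J$ and using \eqref{J}, we find that $\Gamma'+\kappa\Gamma\leqslant C(\varepsilon^2+\nu\varepsilon)$. Divide by $\Gamma$, integrate, and use \eqref{par}. This gives
\[
\log\Rey(\tau)\leqslant C+C\int_0^\tau\delta_R^2\,d\tau' .
\]
So $\Rey$ is bounded, which contradicts Lemma \ref{mod}. We conclude that $\Ub$ is constant.

\medskip\noindent\emph{Regularity.}
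Under the additional hypotheses, $\omega=\curl u$ now satisfies $(T-t)\|\omega(t)\|_{L^\infty}\to0$. The enstrophy inequality
\[
\frac12\frac{d}{dt}\|\omega\|_{L^2}^2\leqslant\|\omega\|_{L^\infty}\|\omega\|_{L^2}^2
\]
gives $\|\omega(t)\|_{L^2}\leqslant C(T-t)^{-1/8}$. Hence $u\in L^4(0,T;L^6)$. By the Ladyzhenskaya--Prodi--Serrin criterion, $u$ extends smoothly past $T$. This proves Theorem \ref{main}.\hfill$\square$

\section*{Appendix I. Proof of Lemma \ref{stag}.}

Since $\operatorname{tr}M>0$, at least two eigenvalues of $M(z)$ lie off the imaginary axis. The same is true at nearby points.

(i) We may assume that $r$ is small. If the assertion fails, there are segments in $\overline{B_r(z)}$ which start at distance $o(1)$ from $z$, end on $\partial B_r(z)$, and have $\sup|V|\to0$. A subsequence converges in the Hausdorff metric to a connected subset of $Z$ joining $z$ to $\partial B_r(z)$. Since $M(z)$ has rank at least two, $Z$ lies on a $C^3$ curve near $z$. The limit is therefore an arc of zeros.

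Let $z'\in B_r(z)$ be an interior point of this arc. Choose coordinates $(x_0,x)\in\R\times\R^2$ centered at $z'$ in which the arc is $\{x=0\}$. In a box of small size $\rho$, trajectories obey
\[
\frac{dx_0}{ds}=O(|x|),\qquad \frac{dx}{ds}=Nx+O(\rho|x|),
\]
where the constant matrix $N$ has no eigenvalue on the imaginary axis. In particular, $|V|$ is comparable to $|x|$. Split $x=x_++x_-$ into its unstable and stable parts. In adapted norms,
\[
\frac{d}{ds}\big(|x_+|-|x_-|\big)\geqslant C^{-1}|x|\quad\text{almost everywhere}.
\]
So any piece of trajectory in the box has length at most $C\sup|V|$. But our segments pass within $o(1)$ of $z'$ and then leave the box. This is a contradiction.

(ii) By (i), the trajectories in question stay forever in a ball about $z$ which is as small as we wish. If $z$ is a saddle, apply (A) to $\Psi_1$, whose derivative at $z$ is $e^{-M(z)}$. If $z$ is a node, the eigenvalues of $M(z)$ are strictly less than $3\gamma\leqslant1+\gamma$. By \eqref{ode}, a nonzero $|\Omega|$ would then grow exponentially, so the set is empty.

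(iii) Write $V=V_++V_0+V_-$, according to the signs of the eigenvalues of $M(z)$. The component $V_0$ lies in a space of dimension at most one. We have $dV/ds=-MV$. So for some $\lambda>0$, as $r\to0$,
\[
\pm\frac{d|V_\pm|}{ds}\leqslant-\lambda|V_\pm|+o(1)|V|,\qquad \Big|\frac{dV_0}{ds}\Big|\leqslant o(1)|V| .
\]
Consider a nonconstant segment. Once $|V_-|$ is the largest of the three norms, it remains so and grows exponentially. The same holds for $|V_+|$ in reversed time. These two parts of the segment have length at most $C\sup|V|$. On the interval between them $|V_0|$ is the largest, so $V_0$ does not vanish and keeps its direction. That part has length at most $2\sqrt3\,r$.\hfill$\square$

\section*{Appendix II. Proof of Lemma \ref{top}.}

(i) Suppose that $\nabla H=0$ and $\Omega\ne0$ on a nonempty open set $O$. Since $\nabla\cdot V\ne0$, we may shrink $O$ so that $V\ne0$ there. These three properties are preserved by the flow. Thus $\Omega=\theta V$ on $\bigcup_s\Psi_sO$, for a nonvanishing function $\theta$. Taking the divergence gives $V\cdot\nabla\theta=-\frac32\theta$, so $\theta(\Psi_sy)=e^{3s/2}\theta(y)$. Since $\Omega$ is bounded,
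\[
|V(\Psi_sy)|\leqslant Ce^{-3s/2}
\]
locally uniformly on $O$. Hence $\Psi_sy$ converges locally uniformly to a point $z(y)\in Z$.

Choose $y_0\in O\setminus\mathcal N$. The eigenvalues of $M(z(y_0))$ have nonnegative real parts. Trajectories from a small ball about $y_0$ stay close to $z(y_0)$ after a fixed time, so $|D\Psi_s|\leqslant Ce^{s}$ on that ball. For any circle $\mathcal C$ in the ball, conservation of flux gives
\[
\oint_{\mathcal C}V\cdot dy=\oint_{\Psi_s\mathcal C}V\cdot dy=O(e^{-s/2}).
\]
Therefore $\Omega(y_0)=0$, a contradiction.

(ii) Place a point of $Z_*$ at the origin. By \eqref{crit}, $|\Omega(0)|^2=\Delta H(0)\leqslant0$. So $\Omega(0)=0$ and $M=M(0)$ is symmetric. Let $N=D\Omega(0)$, which has zero trace. Then
\[
\nabla H=My\times Ny+O(|y|^3).
\]
Thus $H-h_*$ has no quadratic term. Since it is nonpositive, it has no cubic term either, and $My\times Ny\equiv0$.

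Diagonalize $M$ by a rotation. If its rank is at least two, comparing coefficients shows that $N$ is a multiple of $M$. Taking traces gives $N=0$.

Otherwise $M=\frac32e_3\otimes e_3$, and $N$ has range in $\R e_3$. Since $\operatorname{tr}N=0$, a rotation about $e_3$ gives $Ny=ay_1e_3$ for some $a\in\R$. On the plane $y_3=0$ we have $V=P+o(|y|^2)$, where $P(y_1,y_2)$ is homogeneous quadratic. On this plane, therefore, $H=h_*+H_4+o(|y|^4)$, where $H_4\leqslant0$ is a quartic form with
\[
\partial_1H_4=ay_1P_2,\qquad\partial_2H_4=-ay_1P_1 .
\]
The gradient of $H_4$ vanishes on $\{y_1=0\}$, so $H_4=-y_1^2Q$ for a quadratic form $Q\geqslant0$. Then
\[
aP_2=-2Q-y_1\partial_1Q,\qquad aP_1=y_1\partial_2Q .
\]
The relation $\partial_1P_2-\partial_2P_1=ay_1$ becomes $a^2y_1=-3\partial_1Q-y_1\Delta Q$. At $(y_1,y_2)=(1,0)$ it reads $a^2=-6Q(1,0)-\Delta Q\leqslant0$. Hence $a=0$ and $N=0$.\hfill$\square$

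\end{document}
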